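\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\Om}{\Omega}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Continuity of Bogovskii's operator]
{A short proof of the continuity from $L^2_0(\Om)$ to $H^1_0(\Om)^n$
of Bogovskii's operator, with a smaller constant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On a domain $\Om\subset\R^n$ which is star-shaped with respect to a ball $B$,
Bogovskii's integral operator solves $\dv\uu=f$ with zero boundary values.
Dur\'an proved its continuity from $L^2_0(\Om)$ to $H^1_0(\Om)^n$ and bounded
its norm in terms of the geometry, by splitting the operator and combining the
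Fourier transform with interpolation.

We obtain both results from one application of the Schwarz inequality along
the rays of the frequency space. No splitting, $L^p$ theory or interpolation
is needed. The resulting bound is smaller than Dur\'an's in every dimension,
and for $n\ge3$ its order is attained on balls.
\end{abstract}
\maketitle

\section{Introduction}

Let $\Om\subset\R^n$, $n\ge2$, be a bounded domain of diameter $R$.
Functions on $\Om$ are extended by zero, $\|\cdot\|_p$ is the norm of
$L^p(\R^n)$, and vectors and matrices carry the Euclidean norm. We write $D\uu$
for the matrix of first derivatives of a field $\uu$, and $L^2_0(\Om)$ for the
functions in $L^2(\Om)$ with zero integral. A basic problem in the theory of
incompressible flow is to find, given $f\in L^2_0(\Om)$, a field
$\uu\in H^1_0(\Om)^n$ with
\begin{equation}\label{problem}
\dv\uu=f,\qquad \|D\uu\|_2\le C_{div,\Om}\|f\|_2 .
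\end{equation}

Suppose that $\Om$ is star-shaped with respect to the ball $B=B(0,\rho)$, that
is, $\Om$ contains every segment joining one of its points to a point of $B$.
Fix $\psi\in C_0^\infty(B(0,1))$ with $\int\psi=1$, and put
$\omega(x)=\rho^{-n}\psi(x/\rho)$. Bogovskii's solution of \eqref{problem} is
\begin{equation}\label{bog}
\uu(x)=\int_0^1\int_\Om\frac{x-y}{t}\,
\omega\Big(y+\frac{x-y}{t}\Big)f(y)\,dy\,\frac{dt}{t^n}.
\end{equation}
Throughout, $C$ stands for constants depending only on $n$ and $\psi$, and
$$
\kappa=\frac{|\Om|}{|B|}\ge1 .
$$

The estimate for \eqref{bog} was first obtained in \cite{B} from the
Calder\'on--Zygmund theory, which gives $C_{div,\Om}\le C(R/\rho)^{n+1}$
(see \cite{G}). Costabel and McIntosh \cite{CM} derived the continuity from the
theory of pseudodifferential operators, without tracking the constant.
Dur\'an \cite{D} found an elementary proof. His main result,
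\cite[Theorem 3.2]{D}, is that for $\kappa$ bounded away from $1$,
\begin{equation}\label{duran}
\|D\uu\|_2\le C\,\frac R\rho\,\kappa^{\frac{n-2}{2(n-1)}}
(\log\kappa)^{\frac{n}{2(n-1)}}\|f\|_2 .
\end{equation}
He cuts the integral in \eqref{bog} at $t=1/2$. One half is handled with the
Fourier transform. The other is bounded in $L^\infty$ and in $L^p$ for
$p<n/(n-1)$, and then one interpolates and optimizes in $p$. This method was
later extended to differential forms \cite{GS} and to higher derivatives
\cite{BM}. In the plane, Costabel and Dauge \cite[Theorem 2.3]{CD} showed that
the best constant in \eqref{problem} is at most a multiple of $R/\rho$; their
result concerns the optimal solution rather than \eqref{bog}.

Our purpose is to give a shorter proof of the continuity and of \eqref{duran}.
In fact we prove the stronger estimate
\begin{equation}\label{new}
\|D\uu\|_2\le C\,\frac R\rho\,\Lambda\,\|f\|_2,
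\qquad
\Lambda=\begin{cases}
(1+\log\kappa)^{1/2}, & n=2,\\[2pt]
\kappa^{\frac{n-2}{2n}}, & n\ge3.
\end{cases}
\end{equation}
The starting point is the formula for $\widehat\uu$ that Dur\'an uses for
$t\le1/2$. We keep it on the whole interval $0\le t\le1$, where it becomes a
one dimensional convolution on each ray from the origin. A Schwarz inequality
with one explicit weight then bounds the entire operator. Integration along
rays also appears in the auxiliary estimates of \cite{D,CM}, and the weighted
Schwarz inequality is the familiar Schur test. As far as we know, their use in
Lemma \ref{key} and the estimate \eqref{new} are new.

Section \ref{s2} contains the complete proof. In Section \ref{s3} we deduce
\eqref{duran} and examine the sharpness of \eqref{new}. Section \ref{s4}
records the consequences for the Korn and improved Poincar\'e inequalities.

\section{Boundedness of the operator}\label{s2}

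We use the Fourier transform $\widehat g(\xi)=\int e^{-2\pi ix\cdot\xi}g(x)\,dx$
and only its first properties: $|\widehat g|\le\|g\|_1$, Plancherel's identity,
$\widehat{\partial_jg}=2\pi i\xi_j\widehat g$, and the rapid decay of
$\widehat g$ for $g\in C_0^\infty(\R^n)$. The first lemma is a known change of
variables; compare \cite[Section 1]{CM} and \cite[Lemma 2.2]{D}.

\begin{lemma}\label{formula}
If $f\in L^2(\Om)$, then $\|\uu\|_1\le R\|\omega\|_1\|f\|_1$ and, for every
bounded Borel function $g$,
\begin{equation}\label{weak}
\int\uu\,g\,dx=\int_0^1\iint(z-y)\,\omega(z)f(y)\,
g\big(tz+(1-t)y\big)\,dz\,dy\,dt .
\end{equation}
In particular,
\begin{equation}\label{fourier}
\widehat\uu(\xi)=\int_0^1\Big[\widehat{x\omega}(t\xi)\,\widehat f((1-t)\xi)
-\widehat\omega(t\xi)\,\widehat{xf}((1-t)\xi)\Big]\,dt .
\end{equation}
\end{lemma}

\begin{proof}
For fixed $t$ and $y$, substitute $x=tz+(1-t)y$, so that $dx=t^n\,dz$. Since
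$|z-y|\le R$ where $\omega(z)f(y)\ne0$, the integrand of \eqref{bog} has
$L^1$ norm in $(x,y,t)$ at most $R\|\omega\|_1\|f\|_1$. Fubini's theorem gives
the first two claims, and $g(x)=e^{-2\pi ix\cdot\xi}$ gives the third.
\end{proof}

The next lemma is the only real estimate in the proof. Its weight $w$ is the
Jacobian of polar coordinates, truncated to make $1/w$ integrable at the
origin. We denote by $\sigma$ the area of the unit sphere $S^{n-1}$.

\begin{lemma}\label{key}
Let $F$ be a vector valued function in $L^1(\R^n)\cap L^2(\R^n)$, and set
$$
V(\xi)=|\xi|\int_0^1\frac{|\widehat F((1-t)\xi)|}{(1+t|\xi|)^{(n+3)/2}}\,dt .
$$
For $0<\delta\le1$, let $w(s)=\max(s,\delta)^{n-1}$ and
$K=1+\int_0^1 ds/w(s)$. Then
$$
\|V\|_2^2\le K\big(\|F\|_2^2+\sigma\delta^n\|F\|_1^2\big).
$$
\end{lemma}

\begin{proof}
Write $\xi=r\theta$ with $|\theta|=1$, and put $s=(1-t)r$. Then
$$
V(r\theta)=\int_0^r\frac{|\widehat F(s\theta)|}{(1+r-s)^{(n+3)/2}}\,ds ,
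$$
and the Schwarz inequality gives
$$
r^{n-1}V(r\theta)^2\le
\left(\int_0^r\frac{r^{n-1}\,ds}{w(s)(1+r-s)^{n+1}}\right)
\left(\int_0^r\frac{w(s)|\widehat F(s\theta)|^2}{(1+r-s)^{2}}\,ds\right).
$$
Since $r=s+(r-s)\le\max(1,s)(1+r-s)$, the first integrand is at most $1/w(s)$
for $s\le1$, and at most $(1+r-s)^{-2}$ for $s\ge1$. So the first factor is at
most $K$. Integrating in $r$ and $\theta$, and using
$\int_s^\infty(1+r-s)^{-2}\,dr=1$, we get
$$
\|V\|_2^2\le K\int_{S^{n-1}}\int_0^\infty w(s)|\widehat F(s\theta)|^2\,ds\,d\theta .
$$
For $s>\delta$ we have $w(s)=s^{n-1}$, so this range contributes at most
$\|\widehat F\|_2^2=\|F\|_2^2$ to the double integral. The range $s\le\delta$
contributes at most $\sigma\delta^n\|F\|_1^2$, because $|\widehat F|\le\|F\|_1$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{main}
Let $\Om\subset\R^n$ be a bounded domain of diameter $R$, star-shaped with
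respect to the ball $B$ of radius $\rho$. For every $f\in L^2(\Om)$, the field
$\uu$ in \eqref{bog} belongs to $H^1_0(\Om)^n$ and satisfies \eqref{new}. If
$\int f=0$, then $\dv\uu=f$.
\end{theorem}

\begin{proof}
Replacing $\Om$, $f(x)$, $\uu(x)$ by $\rho^{-1}\Om$, $f(\rho x)$,
$\rho^{-1}\uu(\rho x)$, we may assume that $\rho=1$ and $\omega=\psi$. Then
$|\widehat\omega(\xi)|+|\widehat{x\omega}(\xi)|\le C(1+|\xi|)^{-(n+3)/2}$, and
\eqref{fourier} shows that
$$
|\xi|\,|\widehat\uu(\xi)|\le CV(\xi),\qquad\text{with } F=(f,xf).
$$
Apply Lemma \ref{key} with $\delta=\kappa^{-1/n}$. As $F$ vanishes outside
$\Om\subset B(0,R)$,
$$
\delta^n\|F\|_1^2\le\delta^n|\Om|\,\|F\|_2^2=|B|\,\|F\|_2^2,
\qquad \|F\|_2^2\le(1+R^2)\|f\|_2^2\le 2R^2\|f\|_2^2 .
$$
Moreover, $K=1+\delta^{2-n}+\int_\delta^1s^{1-n}\,ds$ equals
$2+\frac12\log\kappa$ if $n=2$, and is at most $2\delta^{2-n}$ if $n\ge3$. In
both cases $K\le2\Lambda^2$. Therefore
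$$
\|D\uu\|_2=2\pi\big\||\xi|\,\widehat\uu\big\|_2\le CR\Lambda\|f\|_2 ,
$$
which is \eqref{new}.

The remaining assertions are standard. Using $|\widehat\uu|\le\|\uu\|_1$ for
$|\xi|\le1$ and the last estimate for $|\xi|>1$, we see that $f\mapsto\uu$ is
continuous from $L^2(\Om)$ to $H^1(\R^n)^n$. If $f$ has compact support in
$\Om$, then by \eqref{weak} $\uu$ is supported in the union of the segments
from $\operatorname{supp}f$ to $\operatorname{supp}\omega$. This is a compact
subset of $\Om$, so $\uu\in H^1_0(\Om)^n$. By density the same holds for all
$f\in L^2(\Om)$. Finally, if $\int f=0$ and $\phi\in C_0^\infty(\Om)$, we apply
\eqref{weak} to the derivatives of $\phi$ and integrate in $t$ to obtain
$$
\int\uu\cdot\nabla\phi=\iint\omega(z)f(y)\big(\phi(z)-\phi(y)\big)\,dz\,dy
=-\int f\phi .
$$
Thus $\dv\uu=f$.
\end{proof}

\begin{remark}
The argument also covers the scalar operators studied in \cite{D}. These are
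$$
Tf(x)=\partial_j\int_0^1\int\varphi\Big(y+\frac{x-y}t\Big)f(y)\,dy\,\frac{dt}{t^n},
\qquad\varphi\in C_0^\infty(B).
$$
Indeed, for $\rho=1$ the same substitution gives $|\widehat{Tf}|\le C_\varphi V$
with $F=f$, so $\|Tf\|_2\le C_{n,\varphi}\Lambda\|f\|_2$ for $f\in L^2(\Om)$.
This constant involves more derivatives of $\varphi$ than the intermediate
bounds in \cite{D}, which need two. That has no effect on \eqref{duran} or
\eqref{new}, where $\psi$ is fixed.
\end{remark}

\section{Dependence of the constant on the domain}\label{s3}

We first check that Theorem \ref{main} contains Dur\'an's estimate. Directly
from the definition of $\Lambda$, for all $n\ge2$ and $\kappa\ge1$,
$$
\Lambda\le\kappa^{\frac{n-2}{2(n-1)}}(1+\log\kappa)^{\frac n{2(n-1)}} .
$$
If $\kappa\ge\kappa_0>1$, then $1+\log\kappa\le(1+1/\log\kappa_0)\log\kappa$,
and \eqref{duran} follows, for instance for all $\kappa\ge2$. Some such
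restriction is necessary, since the right side of \eqref{duran} vanishes when
$\Om=B$; the proof in \cite{D} assumes that $\kappa$ is large. No restriction
is needed in \eqref{new}.

For $n=2$, Theorem \ref{main} replaces the logarithm in \eqref{duran} by its
square root, which we do not claim to be optimal. For $n\ge3$ it removes the
logarithm and lowers the power of $\kappa$. Since $\kappa\le(R/\rho)^n$, it
also gives
\begin{equation}\label{power}
\|D\uu\|_2\le C(R/\rho)^{n/2}\|f\|_2,\qquad n\ge3 .
\end{equation}

The following example shows that, for $n\ge3$, neither the power of $\kappa$ in
\eqref{new} nor the power of $R/\rho$ in \eqref{power} can be lowered. Take
$\psi\ge0$, $\rho=1$ and $\Om=B(0,L)$ with $L\ge4$, so that both bounds are of
order $L^{n/2}$. Define $f\in L^2_0(\Om)$ by $f(y)=\operatorname{sign}y_1$ if
$|y_1|>L/2$, and $f(y)=0$ otherwise. For $z\in B$ and $y\in\Om$,
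$$
(y_1-z_1)f(y)\ge\frac L4|f(y)|,
\qquad\text{and}\qquad
|tz+(1-t)y|<2\quad\text{if } 1-\frac1L<t<1 .
$$
Hence \eqref{weak}, with $g$ the characteristic function of $B(0,2)$, yields
$$
-\int_{B(0,2)}u_1\ge\frac14\|f\|_1=c_nL^{n/2}\|f\|_2 ,
$$
where $c_n>0$ depends only on $n$. By the H\"older and Sobolev inequalities,
the left side is at most $C\|\uu\|_{2n/(n-2)}\le C\|D\uu\|_2$. So the norm of
the operator is of order exactly $L^{n/2}$. This concerns the operator
\eqref{bog} only: the best constant in \eqref{problem} is the same for all
balls.

\section{The constants in the Korn and improved Poincar\'e inequalities}\label{s4}

The known duality arguments, presented in \cite[Sections 4 and 5]{D}, carry
\eqref{new} over to two other inequalities. We include them because they are
brief. Let $\varepsilon(\vv)$ and $\mu(\vv)$ be the symmetric and skew
symmetric parts of $D\vv$, and let $d$ be the distance to $\partial\Om$.

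\begin{theorem}
Let $\Om$ be as in Theorem \ref{main}. If $\vv\in H^1(\Om)^n$ and
$\int_\Om\mu(\vv)=0$, then
$$
\|D\vv\|_{L^2(\Om)}\le C\,\frac R\rho\,\Lambda\,\|\varepsilon(\vv)\|_{L^2(\Om)} .
$$
If $n=2$ and $f\in H^1(\Om)\cap L^2_0(\Om)$, then
$$
\|f\|_{L^2(\Om)}\le C\,\frac R\rho\,\Lambda\,\|d\,\nabla f\|_{L^2(\Om)} .
$$
\end{theorem}

\begin{proof}
All norms here are in $L^2(\Om)$. Let $\uu$ be given by \eqref{bog} with
$f=\mu_{ij}$. The distributional identity
$\partial_k\mu_{ij}=\partial_j\varepsilon_{ik}-\partial_i\varepsilon_{jk}$ gives
$$
\|\mu_{ij}\|^2=\int_\Om\mu_{ij}\dv\uu
=\sum_k\int_\Om(\varepsilon_{ik}\partial_ju_k-\varepsilon_{jk}\partial_iu_k)
\le2\|\varepsilon\|\,\|D\uu\| .
$$
The first claim follows from \eqref{new} and $D\vv=\varepsilon+\mu$.

For the second we use Ancona's inequality \cite{A}: on a bounded simply
connected planar domain, $\|g/d\|\le4\|\nabla g\|$ for all $g\in H^1_0(\Om)$.
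With $\uu$ given by \eqref{bog},
$$
\|f\|^2=-\int_\Om\nabla f\cdot\uu\le\|d\,\nabla f\|\,\|\uu/d\|
\le4\|d\,\nabla f\|\,\|D\uu\| ,
$$
and we apply \eqref{new} again.
\end{proof}

These bounds sharpen the corresponding ones in \cite{D}. In the plane, using
the result of \cite{CD} in place of \eqref{new} removes the factor $\Lambda$
from both.

\end{document}
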